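\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\A{{\mathcal A}}
\def\C{{\mathbb C}}
\def\G{{\mathcal G}}
\def\T{{\mathbb T}}
\def\V{{\mathcal V}}
\def\Z{{\mathbb Z}}
\def\y{{\mathbf y}}
\def\Symp{\operatorname{Symp}}
\def\Tame{\operatorname{Tame}}
\def\Div{\operatorname{Div}}
\def\dlog{\operatorname{dlog}}
\def\la{\langle}
\def\ra{\rangle}

\begin{document}

\title[Birational symplectomorphisms and cluster transformations]
{Birational symplectomorphisms of algebraic tori and cluster transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Blanc, conjectured by Usnich, the group of birational symplectomorphisms of the two-dimensional torus is generated by monomial maps and cluster mutations. We prove that this fails in every even dimension greater than two: the subgroup generated by these maps has uncountable index. The counterexamples are explicit, and they remain counterexamples after any number of variables is added. We also prove a reduction theorem. Every birational symplectomorphism determines a cluster structure, and if it is a product of arbitrary mutations, then it is a product of mutations of this one structure.
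\end{abstract}

\subjclass[2020]{14E07, 13F60, 53D17}
\keywords{Birational symplectomorphism, cluster algebra, log-canonical coordinates}

\maketitle

\section{Introduction}

Cluster mutations are the basic examples of birational maps that preserve a log-canonical Poisson bracket \cite{GSV1, FG}. In dimension two there are essentially no others. Usnich \cite{Us} conjectured, and Blanc \cite{Bl} proved, that the group of birational maps of the plane preserving the bracket $\{z_1,z_2\}=z_1z_2$ is generated by $SL_2(\Z)$, the torus $(\C^*)^2$ and a single mutation. The same question arises for the symplectic torus of dimension $2n$: are any two log-canonical coordinate systems connected by mutations? It is a basic question for the geometric theory of cluster varieties, where a seed is viewed as a toric model of a variety with a logarithmic symplectic form \cite{GHK, HK}. To our knowledge, it has been open for every $n\ge2$.

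In this paper we show that the answer is negative for all $n\ge 2$.

There are earlier negative results of two kinds. The first concerns the larger group of maps that preserve only the logarithmic volume form; see \cite{CK} for its Sarkisov theory. Loginov and Zhang \cite{LZ} showed that in dimension at least four this group is not generated by pseudo-regularizable maps. They use the invariant of Lin and Shinder \cite{LS}, which records the birational types of exceptional divisors. This gives nothing in the symplectic case, where all exceptional divisors turn out to be rational.

The second concerns the mutations of one fixed quiver. For the Markov quiver, the tagged triangulations of the once-punctured torus form two classes that are not connected by mutations \cite{FST}, and Zhou \cite{Zh} showed that they give two cluster structures on the same variety. This does not by itself answer our question, in which one may mutate in any direction, with any constant, and as often as one likes. Indeed, the natural quotient of this example of dimension two is covered by Blanc's theorem.

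Our approach comes from the paper \cite{GSV} of Gekhtman, Shapiro and Vainshtein. They obtain several cluster structures on one Lie group by starting from a Poisson bracket: they find log-canonical coordinates, restore the exchange matrix from the bracket, and control the resulting structure by its toric action. We apply this procedure to a pair of log-canonical coordinate systems for the same bracket. The bracket forces the divisors that are visible in one system and not in the other to be of cluster type, and so produces an exchange matrix. We prove that auxiliary mutations cannot connect the two systems unless the mutations of this matrix already do. A toric action of a submatrix of size three then gives a numerical obstruction. It is violated by maps that come from the Coxeter--Toda system on the Poisson--Lie group $SL_2$.

Two more ingredients are borrowed. The description of a mutation in terms of blow-ups is due to Gross, Hacking and Keel \cite{GHK}; we need a version in which the centers are allowed to collide. The comparison of a cluster algebra with a subquiver goes back to Muller \cite{Mu}, and we use it in the form given by Cao and Li \cite{CL}.

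Section~\ref{SecPrel} contains the definitions and the facts on cluster algebras that we need. The main results are stated in Section~\ref{SecMain}. The reduction theorem is proved in Section~\ref{SecRed}, and the counterexamples are treated in Section~\ref{SecWild}. In Section~\ref{SecTwo} we explain why dimension two is different.

\section{Log-canonical charts and cluster structures}\label{SecPrel}

\subsection{}
Let $K=\C(z_1,\dots,z_{2n})$ be equipped with the Poisson bracket such that $\{z_{2i-1},z_{2i}\}=z_{2i-1}z_{2i}$ and all other pairs of generators commute. Denote by $\Symp_n$ the group of $\C$-automorphisms of $K$ that preserve the bracket, and by $\T_0\subset K^*$ the group generated by $\C^*$ and the $z_i$. A {\em chart\/} is a subgroup $\T=\varphi(\T_0)$ with $\varphi\in\Symp_n$. Its elements are called {\em monomials}. The formula
\[
\{f,g\}=\la f,g\ra fg
\]
defines a unimodular skew-symmetric form on the lattice $\T/\C^*$. A monomial is {\em primitive\/} if its class in this lattice is primitive.

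All valuations below take values in $\Z$ and are trivial on $\C$. A chart $\T$ spans a Laurent polynomial ring, whose spectrum we call the torus of $\T$. Let $\Div(\T)$ be the set of valuations of $K$ given by the orders of vanishing along irreducible hypersurfaces in this torus. Every homomorphism $\xi:\T\to\Z$ extends to a {\em monomial valuation}, whose value on a sum of pairwise non-proportional monomials is the minimum of $\xi$ over the summands.

The {\em mutation\/} at a primitive monomial $y\in\T$ is the element $\mu_y\in\Symp_n$ given by
\begin{equation}\label{mut}
\mu_y(f)=f(1+y)^{-\la y,f\ra},\qquad f\in\T.
\end{equation}
The chart $\mu_y(\T)$ contains $y$, and its mutation at $y^{-1}$ is $\T$. Two charts are {\em mutation equivalent\/} if they are connected by a finite sequence of mutations.

For $l\in\Z$, let $\nu_{y,l}=\nu^\T_{y,l}$ be the order of vanishing along the hypersurface $1+y=0$ in the torus of $\mu_y^l(\T)$. Choose a basis $y,u,r_1,\dots,r_{2n-2}$ of $\T$ modulo $\C^*$ with $\la y,u\ra=1$ and $\la y,r_j\ra=\la u,r_j\ra=0$; we call such a basis {\em adapted\/} to $y$. Then $\nu_{y,l}$ is the unique valuation $\nu$ such that
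\begin{equation}\label{char}
\begin{gathered}
\nu(1+y)=1,\qquad \nu(f)=l\la y,f\ra\quad\text{for } f\in\T,\\
\text{the residues of $u(1+y)^{-l},r_1,\dots,r_{2n-2}$ are algebraically independent.}
\end{gathered}
\end{equation}
Indeed, such a valuation dominates the local ring of the hypersurface. It follows that $\nu_{y^{-1},l}=\nu_{y,-l}$. It also follows that the valuations $\nu_{y,l}$ with $l\ge1$ are pairwise distinct and do not belong to $\Div(\T)$.

\subsection{}
We write $[b]_+=\max(b,0)$. Let $B=(b_{ij})_{i,j\in I}$ be a skew-symmetric integer matrix, and let $\A$ be the cluster algebra with principal coefficients associated with $B$, see \cite{FZ}. Denote its initial cluster variables by $X_i$ and its initial coefficients by $Y_i$. An arbitrary seed consists of cluster variables $x_i\in\Z[X^{\pm1},Y]$, coefficients $Y^{c_i}$ with $c_i\in\Z^I$, and an exchange matrix, which we again denote by $(b_{ij})$. Put $\hat Y_j=Y^{c_j}\prod_i x_i^{b_{ij}}$. The mutation in direction $k$ replaces $x_k$ by the variable $x_k'$ given by
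\begin{equation}\label{exch}
x_kx_k'=Y^{[-c_k]_+}\prod_i x_i^{[-b_{ik}]_+}\,(1+\hat Y_k).
\end{equation}
By \cite[Proposition 3.9]{FZ}, it transforms the elements $\hat Y_j$ by the rule
\begin{equation}\label{ymut}
\hat Y_k'=\hat Y_k^{-1},\qquad
\hat Y_j'=\hat Y_j\hat Y_k^{[b_{kj}]_+}(1+\hat Y_k)^{-b_{kj}}\quad (j\ne k).
\end{equation}

We will use the following known facts. The first is proved in \cite{FZ, DWZ}. The other three are the enough $g$-pairs property, the positivity of denominator vectors, and the connectedness theorem of \cite{CL}.

\begin{proposition}\label{known}
{\rm(i)} Every cluster variable is the product of a Laurent monomial $X^g$ and a polynomial with constant term $1$ in the elements $\hat Y_j$ of the initial seed. The vector $g$ is called its $g$-vector. The $g$-vectors of any seed form a basis of $\Z^I$, and so do the vectors $c_i$.

{\rm(ii)} Let $I'\subset I$. The projection of any $g$-vector to $\Z^{I'}$ is a nonnegative linear combination of projections of $g$-vectors of variables $x_i$, $i\in I'$, in a seed obtained from the initial one by mutations in directions from $I'$.

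{\rm(iii)} If $x_i$ has a positive exponent in every term of the Laurent expansion of a cluster variable $x$ with respect to a cluster $(x_j)$, then $x=x_i$.

{\rm(iv)} The seeds that contain a given set of cluster variables form a connected subgraph of the exchange graph.
\end{proposition}

\subsection{}
A {\em framing\/} of a chart $\T$ is a finite family $\y=(y_i)_{i\in I}$ of primitive monomials; repetitions are allowed. Its exchange matrix is read off the bracket: $b_{ij}=\la y_i,y_j\ra$. The mutation of $(\T,\y)$ in direction $k$ is the chart $\mu_{y_k}(\T)$ with the framing obtained from $\y$ by the rule \eqref{ymut}. This operation is an involution, and it acts on $(b_{ij})$ by matrix mutation. The set of all framed charts obtained from $(\T,\y)$ by such mutations is called the {\em cluster structure\/} of $(\T,\y)$. Finally, put
\[
\V(\T,\y)=\Div(\T)\cup\bigl\{\nu_{y,l}\ :\ 1\le l\le\#\{i:y_i=y\}\bigr\}.
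\]

\section{Birational symplectomorphisms and the main results}\label{SecMain}

\subsection{}
The stabilizer of $\T_0$ in $\Symp_n$ is the group $(\C^*)^{2n}\rtimes Sp_{2n}(\Z)$ of monomial maps. Let $\Tame_n\subset\Symp_n$ be the subgroup generated by the monomial maps and by the mutations $\mu_y$ at all primitive $y\in\T_0$. We call its elements {\em tame}. Blanc's theorem \cite{Bl} says that $\Tame_1=\Symp_1$.

The mutation of $\psi(\T_0)$ at $\psi(y)$ is $\psi\mu_y(\T_0)$. Therefore $\varphi$ is tame if and only if the chart $\varphi(\T_0)$ is mutation equivalent to $\T_0$.

\begin{remark}
Nothing is gained by replacing $1+y$ in \eqref{mut} with an arbitrary rational function $R$ of $y,r_1,\dots,r_{2n-2}$. If the resulting map preserves the bracket, then $\{R,r_j\}=0$ for all $j$. Hence $R\in\C(y)$, and factoring $R$ shows that the map is tame.
\end{remark}

\subsection{}
Let $n\ge2$, and write $(p,q,t,s)=(z_1,z_2,z_3,z_4)$. For $\kappa\in\C^*$ put
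\begin{gather*}
\tau=\kappa t,\qquad \rho=p^{-1}+q,\\
P=p+\tau\rho,\qquad Q=1+\tau(pq+\rho^2),\qquad G=1+\tau^2+\tau(p^2+2pq+\rho^2).
\end{gather*}
Let $\beta_\kappa$ be the substitution
\[
p\mapsto \frac PQ,\qquad q\mapsto\frac{pq\,G}{PQ},\qquad t\mapsto t.
\]
Define $\varphi_\kappa$ by
\begin{equation}\label{phi}
\varphi_\kappa(p)=\beta_\kappa^2(p),\qquad \varphi_\kappa(q)=\beta_\kappa^2(q),\qquad
\varphi_\kappa(t)=t,\qquad \varphi_\kappa(s)=sG,
\end{equation}
and $\varphi_\kappa(z_j)=z_j$ for $j>4$.

\begin{theorem}\label{main}
Let $n\ge2$. The maps $\varphi_\kappa$, $\kappa\in\C^*$, belong to $\Symp_n$ and commute with each other. A finite product $\prod_\kappa\varphi_\kappa^{N_\kappa}$ is tame only if all the exponents $N_\kappa$ vanish.

In particular, $\Symp_n$ is not generated by monomial maps and mutations. The subgroup $\Tame_n$ has uncountable index, so the charts fall into uncountably many mutation equivalence classes.
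\end{theorem}

Formulas \eqref{phi} do not depend on $n$, so $\varphi_\kappa$ does not become tame when new variables are added. Note also that $\varphi_1$ is given by subtraction-free expressions with integer coefficients.

The second result reduces the tameness of an arbitrary map to a question about one exchange matrix.

\begin{theorem}\label{red}
Let $n\ge1$, and let $\T$ and $\T'$ be two charts.

{\rm(i)} There exists a framing $\y$ of $\T$ such that $\Div(\T')\subset\V(\T,\y)$.

{\rm(ii)} Let $\y$ be any such framing. Then $\T'$ is mutation equivalent to $\T$ if and only if it occurs in the cluster structure of $(\T,\y)$.
\end{theorem}

Among the framings in (i) there is a smallest one, unique up to relabeling. So each $\varphi\in\Symp_n$ has a canonical exchange matrix, obtained by taking $\T=\T_0$ and $\T'=\varphi(\T_0)$.

\section{Proof of the reduction theorem}\label{SecRed}

\subsection{}
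Part (i) of Theorem~\ref{red} follows from the next statement.

\begin{proposition}\label{exc}
The set $\Div(\T')\setminus\Div(\T)$ is finite, and each of its elements equals $\nu^\T_{y,l}$ for some primitive $y\in\T$ and some $l\ge1$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the rational $2$-form inverse to the bracket. It is regular and nondegenerate on the torus of every chart. Let $\nu\in\Div(\T')$ correspond to a hypersurface $D$ with local equation $\pi$.

Suppose that $\nu$ vanishes on $\T$. Then the birational map to the torus of $\T$ is defined at the generic point of $D$. It is \'etale there, since it preserves $\Omega^n$. Hence $D$ dominates a hypersurface, and $\nu\in\Div(\T)$. Since $\T/\C^*$ is finitely generated, only finitely many $\nu\in\Div(\T')$ do not vanish on $\T$.

Let $\nu$ be one of these. By unimodularity, $\nu(f)=l\la y,f\ra$ on $\T$ for some primitive $y$ and some $l\ge1$. In a basis adapted to $y$ we have $\Omega=\pm\dlog y\wedge\dlog u+\Omega'$, where $\Omega'$ is a constant combination of the forms $\dlog r_i\wedge\dlog r_j$. The functions $y$ and $r_j$ are units at the generic point of $D$, and $u=\pi^l\gamma$ with a unit $\gamma$. Since $\Omega$ has no pole along $D$, the restriction of $y$ to $D$ is constant. After rescaling $y$ we may assume that it equals $-1$.

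Write $1+y=\pi^e\delta$ with $e\ge1$ and a unit $\delta$. Up to a unit, $\Omega^n$ equals
\[
\pi^e\bigl(\dlog\pi\wedge\dlog(\gamma^e\delta^{-l})+\dlog\delta\wedge\dlog\gamma\bigr)\wedge\dlog r_1\wedge\dots\wedge\dlog r_{2n-2}.
\]
This form does not vanish along $D$. Therefore $e=1$, and the restrictions to $D$ of $\gamma\delta^{-l}=u(1+y)^{-l}$ and of the $r_j$ are algebraically independent. By \eqref{char}, $\nu=\nu_{y,l}$.
\end{proof}

Next we describe how our valuations behave under a mutation. Let $y_0\in\T$ be primitive and $\T'=\mu_{y_0}(\T)$. The formula
\[
y^\natural=y\,y_0^{[\la y_0,y\ra]_+}(1+y_0)^{-\la y_0,y\ra}
\]
defines a bijection between the primitive monomials of $\T$ and those of $\T'$. It fixes $y_0^{\pm1}$. Write $\nu'_{y,l}$ for $\nu^{\T'}_{y,l}$.

\begin{lemma}\label{val}
{\rm(i)} We have $\nu'_{y_0,l}=\nu_{y_0,l+1}$ for all $l\in\Z$, and
\[
\Div(\T')\setminus\{\nu_{y_0,1}\}=\Div(\T)\setminus\{\nu_{y_0,0}\}.
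\]

{\rm(ii)} Let $y\ne y_0^{\pm1}$, $l\ge1$ and $\nu=\nu_{y,l}$. Then $\nu(1+y_0)=\min(0,\nu(y_0))$ and $\nu=\nu'_{y^\natural,l}$.

{\rm(iii)} The charts $\T$ and $\T'$ have the same monomial valuations.
\end{lemma}

\begin{proof}
(i) The first equality holds by definition. The second holds because the two Laurent polynomial rings coincide once $1+y_0$ is inverted.

For (ii) and (iii), let $E$ be one of the two binomials $1+y_0^{\pm1}$, and put $\tilde f=fE^{-\la y_0,f\ra}$. The map $f\mapsto\tilde f$ is either $\mu_{y_0}$ or the composition of $\mu_{y_0}$ with a transvection of $\T$. In both cases it is an isomorphism $\T\to\T'$ that preserves the form $\la\cdot,\cdot\ra$.

(ii) Take $E=1+y_0$ if $\la y,y_0\ra\ge0$ and $E=1+y_0^{-1}$ otherwise, so that $\tilde y=y^\natural$. Fix a basis adapted to $y$. The residue field of $\nu$ is freely generated by the residues $U$ of $u(1+y)^{-l}$ and $R_j$ of $r_j$. Put $d=|\la y,y_0\ra|$. We check that $\nu(E)=0$, which gives the first claim, and that $\nu$ satisfies \eqref{char} for the basis $\tilde y,\tilde u,\tilde r_j$.

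Let $d=0$. Then $y_0$ is a monomial in $y$ and the $r_j$. Its residue is not $-1$, because $y_0$ is primitive and $y_0\ne y^{\pm1}$. So $\nu(E)=0$, and $\tilde y=y$. Since $y_0=\tilde y_0$ is also a monomial in $\tilde y$ and the $\tilde r_j$, the residue of $E$ lies in the field generated by the residues of the $\tilde r_j$. Hence these residues and that of $\tilde u(1+\tilde y)^{-l}$ generate the whole residue field, and so they are independent.

Let $d>0$. Then $\nu(E-1)=ld\ge1$, and $1+\tilde y=(1+y)+y(E^{\pm d}-1)$. The residue of $(1+\tilde y)/(1+y)$ equals $1$ if $ld\ge2$. If $l=d=1$, it equals $1+\gamma U$ with $\gamma\in\C(R_1,\dots,R_{2n-2})$. Thus $\nu(1+\tilde y)=1$, and the residues in \eqref{char} are the $R_j$ together with $U$ or $U/(1+\gamma U)$. They are independent.

(iii) Let $\nu$ be the monomial valuation of $\T$ defined by $\xi$. If $\xi(y_0)\ne0$, choose $E$ with $\nu(E-1)>0$. Then $\nu(\tilde f-f)>\nu(f)$ for all $f\in\T$, so $\nu$ is monomial for $\T'$. If $\xi(y_0)=0$, then $\mu_{y_0}$ commutes with the one-parameter subgroup $\xi$ of the torus. Hence it preserves $\nu$, and the same conclusion holds.
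\end{proof}

\subsection{}
An {\em ordered framing\/} is a framing together with a numbering $1,2,\dots$ of each set $\{i:y_i=y\}$. The number $h(i)$ assigned to $i$ is its {\em height}. The mutation in direction $k$ is {\em admissible\/} if $h(k)=1$. After an admissible mutation, $k$ keeps height $1$. The heights of the other indices $i$ with $y_i=y_k$ decrease by one, the heights of those with $y_i=y_k^{-1}$ increase by one, and the remaining heights do not change. By Lemma~\ref{val}, the set $\V=\V(\T,\y)$ is preserved.

\begin{lemma}\label{lift}
Suppose that $\T'$ is mutation equivalent to $\T$. Every ordered framing of $\T$ can be enlarged, keeping the heights of the old indices, so that $\T'$ is reached from $\T$ by admissible mutations.
\end{lemma}

\begin{proof}
Let $\T'$ be obtained by consecutive mutations at $y^{(1)},\dots,y^{(m)}$. Pull each $y^{(j)}$ back to $\T$ by the bijections $\natural$ of the preceding steps, and append the resulting $m$ monomials to the framing. A mutation inverts one member of a framing and applies $\natural$ to all the others. So, by induction, just before the $j$th step the framing contains $y^{(j)}$ and the pull-backs of $y^{(j+1)},\dots,y^{(m)}$, counted with multiplicities. At this step we mutate at the index of height $1$ that carries $y^{(j)}$.
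\end{proof}

Fix a framed chart $(\T,\y)$, and let $\A$ be the cluster algebra with principal coefficients associated with its exchange matrix. Consider the ring homomorphism
\[
\Z[X^{\pm1},Y^{\pm1}]\to K[X^{\pm1}],\quad x\mapsto\bar x,\qquad
\bar X_i=X_i,\quad \bar Y_j=y_j\prod_iX_i^{-b_{ij}}.
\]
Let $\G$ be the group of elements $FX^g$ with $F\in K^*$ and $g\in\Z^I$.

We apply the same mutations to the initial seed and to $(\T,\y)$, so that each seed comes with a framed chart. In every seed we have
\begin{equation}\label{spec}
\bar x_i\in\G,\qquad \bar Y^{c_j}\prod_i\bar x_i^{\,b_{ij}}=y_j,
\end{equation}
where $(y_j)$ is the current framing. This follows by induction from \eqref{exch} and \eqref{ymut}, since $1+y_k\ne0$. By Proposition~\ref{known}(i), $\G$ is the direct product of $K^*$ and the free abelian group generated by the elements $\bar x_i$ of any one seed.

A homomorphism $v:\G\to\Z$ is called {\em balanced\/} if its restriction $\nu$ to $K^*$ is a valuation and $v(\bar Y_j)=0$ for all $j$. Since the vectors $c_j$ form a basis, the latter condition can be tested in any seed, where it reads
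\begin{equation}\label{bal}
\nu(y_j)=\sum_i b_{ij}\,v(\bar x_i)\qquad\text{for all } j.
\end{equation}
For a balanced $v$, relations \eqref{exch} and \eqref{bal} give
\begin{equation}\label{trop}
v(\bar x_k)+v(\bar x_k')=
\min\Bigl(\sum_i[b_{ik}]_+v(\bar x_i),\ \sum_i[-b_{ik}]_+v(\bar x_i)\Bigr)+e_k(\nu),
\end{equation}
where $e_k(\nu)=\nu(1+y_k)-\min(0,\nu(y_k))$.

We need two families of balanced homomorphisms. The first one computes the divisors of the elements $\bar x_i$. For an ordered framing and $\nu\in\V$, put
\[
\epsilon_i(\nu)=
\begin{cases}
1&\text{if $\nu=\nu_{y_i,l}$ for some $l\ge h(i)$},\\
0&\text{otherwise.}
\end{cases}
\]
By \eqref{char},
\begin{equation}\label{eps}
\nu(f)=\sum_i\epsilon_i(\nu)\la y_i,f\ra\qquad\text{for every monomial $f$.}
\end{equation}
Suppose that the initial framing is ordered. Extend $\nu\in\V$ to a homomorphism $v_\nu:\G\to\Z$ by $v_\nu(X_i)=\epsilon_i(\nu)$. It is balanced by \eqref{eps}.

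\begin{lemma}\label{div}
In every seed reached by admissible mutations, $v_\nu(\bar x_i)=\epsilon_i(\nu)$ for all $\nu\in\V$ and all $i$. Here $\epsilon_i$ refers to the current ordered framing.
\end{lemma}

\begin{proof}
Assume that the statement holds in some seed, and mutate at $k$ with $h(k)=1$. For $i\ne k$, the function $\epsilon_i$ on $\V$ does not change, by Lemma~\ref{val}(i), (ii) and the rule for heights.

All indices with $\epsilon_i(\nu)=1$ carry the same monomial, so they have the same $b_{ik}$. Hence the minimum in \eqref{trop} vanishes. Further, $e_k(\nu)=1$ if $\nu=\nu_{y_k,l}$ for some $l\in\Z$. For all other $\nu\in\V$ we have $e_k(\nu)=0$, by Lemma~\ref{val}(ii) and the irreducibility of $1+y_k$. So $v_\nu(\bar x_k')=e_k(\nu)-\epsilon_k(\nu)$ equals $1$ if $\nu=\nu_{y_k,l}$ with $l\le0$, and $0$ otherwise. Since $\nu_{y_k,l}=\nu'_{y_k^{-1},1-l}$, this is the new value of $\epsilon_k(\nu)$.
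\end{proof}

The map $x\mapsto\bar x$ is in general far from injective. The second family shows that it still remembers the Newton polytopes of cluster variables. Fix a seed with cluster $(x_i)$ and framing $(y_i)$, and fix $\alpha\in\Z^I$. Define $v_\alpha:\G\to\Z$ as follows. On $K^*$ it is the monomial valuation of the current chart given by $f\mapsto\sum_i\alpha_i\la y_i,f\ra$, and $v_\alpha(\bar x_i)=\alpha_i$. It is balanced by \eqref{bal}.

\begin{lemma}\label{newton}
For every cluster variable $x$, the number $v_\alpha(\bar x)$ is the minimum of $\sum_i\alpha_id_i$ over the monomials $\prod_i x_i^{d_i}$ that occur in the Laurent expansion of $x$ in the chosen cluster.
\end{lemma}

\begin{proof}
The two numbers agree for $x=x_i$. By Lemma~\ref{val}(iii), the restriction of $v_\alpha$ to $K^*$ is monomial in the chart of every seed. So $v_\alpha$ satisfies \eqref{trop} with $e_k=0$. The minimum in the statement defines a valuation of the ambient field of $\A$ that is trivial on the coefficients. It satisfies the same recursion, because both terms of an exchange relation are subtraction-free expressions, and so their lowest parts cannot cancel.
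\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{red}(ii)}]
The ``if'' part is clear. Assume that $\T'$ is mutation equivalent to $\T$, and order the framing $\y=(y_i)_{i\in I}$. Append to it a basis of $\T$ modulo $\C^*$, and then enlarge it by Lemma~\ref{lift}. We get an ordered framing indexed by a set $J\supset I$, and a seed $\Sigma'$ with chart $\T'$ that is reached by admissible mutations. Let $(x_i')$ and $(y_i')$ be its cluster and its framing.

Fix $j\in J\setminus I$. We claim that $X_j$ belongs to $\Sigma'$. Write $X_j=f\prod_i(\bar x_i')^{a_i}$ with $f\in K^*$. Let $\nu\in\Div(\T')$. Then $v_\nu(\bar x_i')=0$ by Lemma~\ref{div}. Also $v_\nu(X_j)=0$, because $\nu\in\V(\T,\y)$ and $h(j)$ exceeds the number of indices $i\in I$ with $y_i=y_j$. So $f$ has no zeros or poles on the torus of $\T'$, that is, $f\in\T'$.

Put $d_i=a_i+\la y_i',f\ra$. For the homomorphisms $v_\alpha$ attached to $\Sigma'$ we have $v_\alpha(X_j)=\sum_i\alpha_id_i$, which is linear in $\alpha$. By Lemma~\ref{newton}, the expansion of $X_j$ in $\Sigma'$ involves only the monomial $\prod_i(x_i')^{d_i}$. Now take $\nu=\nu^\T_{y_j,h(j)}$. Lemma~\ref{div} and \eqref{eps}, applied in $\Sigma'$, give
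\[
1=v_\nu(X_j)=\sum_i\epsilon_i(\nu)d_i.
\]
Hence $d_i>0$ for some $i$, and $X_j=x_i'$ by Proposition~\ref{known}(iii). This proves the claim.

By Proposition~\ref{known}(iv), the seed $\Sigma'$ can be obtained from the initial one, up to relabeling, by mutations in directions from $I$ only. The enlarged framing generates $\T$ modulo $\C^*$, and this property is preserved by mutations. By \eqref{spec}, the chart therefore depends only on the seed and not on the path that leads to it. So these mutations in directions from $I$ take $\T$ to $\T'$. Their effect on the chart depends only on $(y_i)_{i\in I}$, and the proof is complete.
\end{proof}

\section{Symplectomorphisms that are not tame}\label{SecWild}

\subsection{Markov triples}
Three primitive monomials $y_1,y_2,y_3\in\T$ form a {\em Markov triple\/} if
\[
\la y_1,y_2\ra=\la y_2,y_3\ra=\la y_3,y_1\ra=2.
\]
For such a triple put $\nu_i=\nu_{y_i,1}$, and let $\nu_\infty$ be the monomial valuation given by $f\mapsto-\la y_1y_2y_3,f\ra$. The homomorphism
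\[
\Delta=\nu_1+\nu_2+\nu_3+\nu_\infty:K^*\to\Z
\]
vanishes on $\T$.

\begin{proposition}\label{ineq}
Suppose that the indices $1,2,3$ of an ordered framing of $\T$ have height $1$ and carry a Markov triple. Let $x$ be any cluster variable of $\A$, and write $\bar x=FX^g$ with $F\in K^*$. Then
\[
\Delta(F)\le v_{\nu_1}(\bar x)+v_{\nu_2}(\bar x)+v_{\nu_3}(\bar x).
\]
\end{proposition}

\begin{proof}
Consider the toric action that gives weight $1$ to $X_1,X_2,X_3$ and weight $0$ to the other $X_i$ and to all $Y_i$. A mutation in one of the directions $1,2,3$ only changes the sign of the corresponding $3\times3$ submatrix of the exchange matrix. Hence, as long as we mutate in these directions, both terms of each exchange relation have weight $2$, and the variables $x_1,x_2,x_3$ are homogeneous of weight $1$. Their $g$-vectors thus satisfy $g_1+g_2+g_3=1$. By Proposition~\ref{known}(ii), the $g$-vector of any cluster variable satisfies $g_1+g_2+g_3\ge0$.

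The vector $g$ in the statement is the $g$-vector of $x$, and the monomial $X^g$ occurs in $x$ by Proposition~\ref{known}(i). Apply Lemma~\ref{newton} to the initial seed, with $\alpha_1=\alpha_2=\alpha_3=-1$ and all other $\alpha_i=0$. We get
\[
\nu_\infty(F)-(g_1+g_2+g_3)=v_\alpha(\bar x)\le-(g_1+g_2+g_3)\le0.
\]
It remains to add the three equalities $\nu_i(F)+g_i=v_{\nu_i}(\bar x)$.
\end{proof}

\subsection{The Coxeter--Toda system}
From now on $n\ge2$. Put
\[
H=p+p^{-1}+q .
\]
This is the Coxeter--Toda Hamiltonian for $SL_2$, see \cite{HKKR}. For a matrix $(m_{ij})\in SL_2$, the functions $p=m_{11}$ and $q=m_{12}m_{21}/m_{11}$ are log-canonical for the standard Poisson--Lie bracket, and $H$ is the trace.

We pass to action-angle variables. Let $\widehat K=K(\lambda)$, where $\lambda+\lambda^{-1}=H$, and put $w=(p-\lambda)/(\lambda p-1)$. Then
\begin{equation}\label{pq}
p=\frac{w-\lambda}{\lambda w-1},\qquad q=-\frac{(p-\lambda)(p-\lambda^{-1})}{p}.
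\end{equation}
So $\widehat K=\C(\lambda,w,t,s,z_5,\dots,z_{2n})$, and $K$ is the fixed field of the involution $\sigma$ that inverts $\lambda$ and $w$. The bracket extends uniquely to $\widehat K$. From $\{p,H\}=pq$ we get $\{p,\lambda\}=\lambda pq/(\lambda-\lambda^{-1})$. For fixed $\lambda$, we have $\partial_p\log w=-(\lambda-\lambda^{-1})/(pq)$. Therefore $\{\lambda,w\}=\lambda w$, and $\lambda,w,t,s,z_5,\dots,z_{2n}$ generate a chart $\widehat\T$ in $\widehat K$.

Fix $\kappa$, and consider the primitive monomials $a=\tau\lambda^2$ and $a^\sigma=\tau\lambda^{-2}$ of $\widehat\T$. We have
\[
G=(1-\tau)^2+\tau H^2=(1+a)(1+a^\sigma).
\]
Further, $P=(1-\tau)p+\tau H$ and $Q=1-\tau+\tau H(H-p)$, which gives
\[
P-\lambda Q=(1+a)(p-\lambda),\qquad P-\lambda^{-1}Q=(1+a^\sigma)(p-\lambda^{-1}).
\]
Together with \eqref{pq}, this shows that $\beta_\kappa$ is induced by the map that fixes $\lambda$ and $t$ and multiplies $w$ by $(1+a)/(1+a^\sigma)$. Consequently, $\varphi_\kappa$ is the restriction to $K$ of the automorphism of $\widehat K$ given by
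\begin{equation}\label{hatphi}
w\mapsto w\Bigl(\frac{1+a}{1+a^\sigma}\Bigr)^2,\qquad s\mapsto s(1+a)(1+a^\sigma),
\end{equation}
all other generators being fixed. This automorphism equals $(\mu_a\mu_{a^\sigma})^{-1}$, so it preserves the bracket, and it commutes with $\sigma$. Hence $\varphi_\kappa\in\Symp_n$. It is clear from \eqref{hatphi} that the maps $\varphi_\kappa$ commute with each other.

For $l\in\Z$, let $\eta_l$ be the restriction to $K$ of the valuation $\nu^{\widehat\T}_{a,l}$. Put
\[
y_+=\tau p^2,\qquad y_-=\tau^{-1}p^2 .
\]
These are primitive monomials of $\T_0$.

\begin{lemma}\label{chain}
{\rm(i)} We have $\eta_l(G)=1$ for all $l$. The Laurent polynomial $G$ is irreducible, and $\eta_0\in\Div(\T_0)$ is the order of vanishing along $G=0$.

{\rm(ii)} For $l\ge1$, we have $\eta_{l}=\nu^{\T_0}_{y_+,l}$ and $\eta_{-l}=\nu^{\T_0}_{y_-,l}$.

{\rm(iii)} If $\varphi=\prod_{\kappa'}\varphi_{\kappa'}^{N_{\kappa'}}$, then $\eta_l\circ\varphi=\eta_{l+N_\kappa}$.
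\end{lemma}

\begin{proof}
Let $L=\C(\lambda,t,z_5,\dots,z_{2n})$. The valuation $\nu^{\widehat\T}_{a,l}$ is the Gauss extension to $L(w,s)$ of the order of vanishing along $1+a=0$ on $L$, with weights $2l$ and $l$ on $w$ and $s$. The residues of $\lambda$, $w(1+a)^{-2l}$, $s(1+a)^{-l}$ and $z_5,\dots,z_{2n}$ are algebraically independent.

(i) The first claim follows from $G=(1+a)(1+a^\sigma)$. As a polynomial in $q$, $G$ is quadratic with leading coefficient $\tau$, and its discriminant $-4\tau(1-\tau)^2$ is not a square. So $G$ is irreducible. By \eqref{pq}, $\eta_0$ vanishes on $\T_0$, and the residues of $p,q,s,z_5,\dots,z_{2n}$ are independent. Hence the center of $\eta_0$ on the torus is a hypersurface, which must be $G=0$.

(ii) For $\eta_l$, formulas \eqref{pq} show that $p$ and $\lambda$ have the same residue, and that $p-\lambda=w(\lambda p-1)$ has order $2l\ge2$. Therefore $(1+y_+)/(1+a)$ has residue $1$, and the residue of $q/w$ is a nonzero rational function of the residue of $\lambda$. So the values of $\eta_l$ on $1+y_+,p,q,t,s$ are $1,0,2l,0,l$. Moreover, the residues of $p$, $q(1+y_+)^{-2l}$, $s(1+y_+)^{-l}$ and $z_5,\dots,z_{2n}$ are independent. These are conditions \eqref{char} for $\nu_{y_+,l}$.

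For $\eta_{-l}$, the functions $p$ and $\lambda^{-1}$ have the same residue, and $p-\lambda^{-1}=(p-\lambda)/(\lambda w)$ has order $2l$. Therefore $(1+y_-)/(1+a)$ has residue $-1$, and the residue of $qw$ is a nonzero rational function of the residue of $\lambda$. The values of $\eta_{-l}$ on $1+y_-,p,q,t,s$ are $1,0,2l,0,-l$, and \eqref{char} follows in the same way.

(iii) By \eqref{hatphi}, the extension of $\varphi$ to $\widehat K$ fixes $L$. It multiplies $w$ and $s$ by elements of $L$ whose orders along $1+a=0$ are $2N_\kappa$ and $N_\kappa$.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}
We have seen that the maps $\varphi_\kappa$ belong to $\Symp_n$ and commute. Let $\varphi$ be a finite product of their powers in which some $\varphi_\kappa$ has exponent $N\ne0$. We use the notation $\tau$, $G$, $\eta_l$, $y_\pm$ for this value of $\kappa$. In what follows, the upper signs refer to the case $N>0$ and the lower signs to the case $N<0$.

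Consider the monomials
\[
y_1=\frac qp,\qquad y_2=\frac1{pq},\qquad y_3=y_\mp .
\]
They form a Markov triple in $\T_0$, and $y_1y_2y_3=\tau^{\mp1}$.

We first estimate $\Delta(G)$. Since $G$ does not involve $s$, we have $\nu_\infty(G)=0$. By Lemma~\ref{chain}, $\nu_3=\eta_{\mp1}$ and $\nu_3(G)=1$. Next,
\[
H=p(1+y_1)+p^{-1}=p+q(1+y_2),
\]
while $\nu_1(p)=\nu_1(q)=-1$, $\nu_2(p)=1$ and $\nu_2(q)=-1$. So $\nu_1$ and $\nu_2$ are nonnegative on $H$. They vanish on $\tau$, and hence they are nonnegative on $G$. Thus
\begin{equation}\label{pos}
\Delta(G)\ge1 .
\end{equation}

Suppose that $\varphi$ is tame, so that $\T'=\varphi(\T_0)$ is mutation equivalent to $\T_0$. By Lemma~\ref{lift}, we can enlarge $(y_1,y_2,y_3)$ to an ordered framing of $\T_0$ such that the indices $1,2,3$ have height $1$ and $\T'$ is reached by admissible mutations.

Put $y'=\varphi(y_\pm)\in\T'$. By Lemma~\ref{chain}(ii) and (iii), for $l\ge1$ we have
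\[
\nu^{\T'}_{y',l}=\nu^{\T_0}_{y_\pm,l}\circ\varphi^{-1}=\eta_{\pm(l-|N|)} .
\]
In particular, $\nu^{\T'}_{y',|N|}=\eta_0$. This valuation lies in $\Div(\T_0)\subset\V$, and $\V$ is preserved by the mutations. Hence the final framing has an index $k$ of height $|N|$ that carries $y'$. Let $x$ be the corresponding cluster variable of the final seed. By Lemma~\ref{div}, for $\nu\in\V$ we have
\begin{equation}\label{divx}
v_\nu(\bar x)=
\begin{cases}
1&\text{if $\nu=\eta_{\pm j}$ for some $j\ge0$},\\
0&\text{otherwise.}
\end{cases}
\end{equation}

Write $\bar x=FX^g$. For $\nu\in\Div(\T_0)$ we have $v_\nu(\bar x)=\nu(F)$. So \eqref{divx} says that $F$ and $G$ have the same divisor on the torus of $\T_0$. Therefore $F/G\in\T_0$, and $\Delta(F)=\Delta(G)$.

On the other hand, none of $\nu_1,\nu_2,\nu_3$ has the form $\eta_{\pm j}$ with $j\ge0$. For $\nu_3=\eta_{\mp1}$ this is clear. The valuations $\nu_1$ and $\nu_2$ are negative on $q$, while $\eta_l(q)=2|l|$. By \eqref{divx} and Proposition~\ref{ineq}, $\Delta(F)\le0$. This contradicts \eqref{pos}, so $\varphi$ is not tame.

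Finally, $\varphi_\kappa^{-1}\varphi_{\kappa'}$ is not tame for $\kappa\ne\kappa'$. So the cosets $\varphi_\kappa\Tame_n$ are pairwise distinct, and the charts $\varphi_\kappa(\T_0)$ are pairwise not mutation equivalent. \qed

\section{The case of dimension two}\label{SecTwo}

We conclude by explaining why the obstruction disappears for $n=1$: there are no Markov triples. Suppose that $m_1,m_2,m_3\in\Z^2$ are primitive and
\[
\det(m_1,m_2)=\det(m_2,m_3)=\det(m_3,m_1)=2 .
\]
Then $m_1+m_2+m_3=0$. Primitive vectors with an even determinant are congruent modulo $2$. So the sum is congruent to $m_1$, which is nonzero modulo $2$, a contradiction. In the triple $q/p$, $1/(pq)$, $\tau^{\pm1}p^2$, the extra variable $t$ is what makes the third monomial primitive.

For $n=1$, Theorem~\ref{red} sharpens Blanc's theorem instead. Any two charts are then mutation equivalent, so every chart $\T'$ with $\Div(\T')\subset\V(\T,\y)$ occurs in the cluster structure of $(\T,\y)$. This agrees with the known fact that the toric models of a log Calabi--Yau surface are connected by elementary transformations \cite{HKe}.

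\end{document}
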